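\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dH}{\,d\mathcal H^{n-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title[Second variation of the fractional torsion on Lipschitz domains]
{Second variation of the fractional torsion energy\\ on Lipschitz domains and stability of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the second shape derivative of the fractional torsion energy as a boundary integral, for every exponent $s\in(0,1)$, every bounded Lipschitz domain and every Lipschitz deformation. The formula contains no curvature. Its nonlocal part is a commutator of a Dirichlet-to-Neumann operator, which we bound in $L^p$ for some $p>2$. The Hessian is bounded in $H^{1/2}$ exactly when the torsion function is $O(d^s)$, and it then satisfies a continuity estimate in that norm. For Lipschitz perturbations of the ball this gives stability with the asymptotically sharp constant.
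\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find the second shape derivative of the fractional torsion energy in the whole range $s\in(0,1)$, assuming only that the domain and the deformation are Lipschitz. Goldman, Novaga and Ruffini \cite{GNR} recently computed it for $s=1/2$, for $C^\infty$ domains and $C^\infty$ normal graphs. Earlier, Fern\'andez-Real and Ros-Oton \cite{FR} had obtained, for every $s$, the second variation of the fractional one-phase functional at critical points with $C^{2,\alpha}$ free boundary. Both computations rest on a two-term boundary expansion of the state, which is not available in a Lipschitz domain. For first order formulas in regular domains we refer to \cite{DGV,DFW,DS}, and for square estimates of Green functions in Lipschitz domains to \cite{CFR}.

A second motivation is the stability of the ball. The sharp quantitative fractional Saint-Venant inequality was proved in \cite{GNR2} without shape derivatives. Among the ingredients missing for the approach of \cite{BDV}, the paper \cite{GNR} lists weaker regularity assumptions and a continuity estimate for the second variation in $H^{1/2}$. We provide both.

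Let $n\ge2$ and $s\in(0,1)$. Let $\Omega\subset\R^n$ be a bounded open set with Lipschitz boundary, $\nu$ its outer normal and $d$ the distance to $\pO$. The torsion function $u=u_\Omega\in H^s(\R^n)$ and the torsion energy are defined by
\[
(-\Delta)^su=1\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^n\setminus\Omega,\qquad T(\Omega)=\int_\Omega u,
\]
where $(-\Delta)^s$ has symbol $|\xi|^{2s}$. For $\chi\in C_c^\infty(\Omega)$, let $u_\chi$ solve the same problem with right-hand side $\chi$. The \emph{weighted traces} of these functions are
\[
\psi(x)=\lim_{r\downarrow0}r^{-s}u(x-r\nu(x)),\qquad \psi_\chi(x)=\lim_{r\downarrow0}r^{-s}u_\chi(x-r\nu(x)).
\]

For a Lipschitz map $X:\pO\to\R^n$ we set $\|X\|_\Lip=\sup|X|+\Lip(X)$. We take any Lipschitz extension of $X$ and put $\Phi_t=\mathrm{Id}+tX$ and $\Omega_t=\Phi_t(\Omega)$ for small $|t|$. We write $u_t$ and $\psi_t$ for the torsion function of $\Omega_t$ and its weighted trace. In the course of the proof (Proposition~\ref{prop:first}) we check that the traces exist almost everywhere, that they lie in $L^2(\pO)$, and that the first variation has its usual form
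\begin{equation}\label{eq:hadamard}
\frac d{dt}T(\Omega_t)\Big|_{t=0}=c_*\int_\pO\psi^2\,X\cdot\nu\dH,\qquad c_*=\Gamma(1+s)^2 .
\end{equation}

The second variation involves \emph{large solutions}, which we define by transposition. For $f\in L^2(\pO)$, let $Q_f\in\mathcal D'(\Omega)$ be given by
\begin{equation}\label{eq:large}
\int_\Omega Q_f\,\chi=\Gamma(s)\Gamma(1+s)\int_\pO f\,\psi_\chi\dH\qquad(\chi\in C_c^\infty(\Omega)).
\end{equation}
When $\Omega$ and $f$ are smooth, Green's formula \cite{Aba,Gru} shows that $Q_f$ is the $s$-harmonic function which vanishes outside $\Omega$ and behaves like $fd^{s-1}$ at the boundary. When $Q_f$ is continuous and the limit exists, we set
\[
\mathcal D_\Omega f(x)=\lim_{r\downarrow0}r^{-s}\big(Q_f(x-r\nu(x))-f(x)r^{s-1}\big).
\]
For $s=1/2$ and smooth data this is the Dirichlet-to-Neumann operator of \cite{GNR}. It has order one, whereas on a Lipschitz boundary the natural datum $\psi\,X\cdot\nu$ need not be continuous or even bounded. We therefore work with
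\begin{equation}\label{eq:commutator}
\mathcal C_X(x)=\mathcal D_\Omega\big(\psi\,(X-X(x))\cdot\nu\big)(x)
=\lim_{r\downarrow0}r^{-s}Q_{\psi\,(X-X(x))\cdot\nu}(x-r\nu(x)),
\end{equation}
which is formally the commutator $\sum_i[\mathcal D_\Omega,X_i](\psi\nu_i)$.

Our main result is the following. We write $D_\pO X$ for the tangential differential, with the convention $D_\pO X\,\nu=0$, and $\dv_\pO X$ for its trace.

\begin{theorem}\label{thm:main}
Let $s\in(0,1)$ and let $\Omega\subset\R^n$ be a bounded open set with Lipschitz boundary. There are $p>2$ and $c,C>0$, depending only on $\Omega$ and $s$, such that the following holds for every Lipschitz map $X:\pO\to\R^n$.
\begin{enumerate}
\item[(i)] The maps $t\mapsto T(\Omega_t)$ and $t\mapsto\psi_t\circ\Phi_t\in L^p(\pO)$ are real analytic for $|t|\,\|X\|_\Lip<c$.
\item[(ii)] The limit \eqref{eq:commutator} exists almost everywhere, $\|\mathcal C_X\|_{L^p(\pO)}\le C\|X\|_\Lip$, and
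$\partial_t(\psi_t\circ\Phi_t)|_{t=0}=s\,\mathcal C_X$.
\item[(iii)] The second variation $\mathscr H_\Omega(X)=\frac{d^2}{dt^2}T(\Omega_t)|_{t=0}$ is given by
\begin{equation}\label{eq:hessian}
\mathscr H_\Omega(X)=c_*\int_\pO\Big\{2s\,\psi\,(X\cdot\nu)\,\mathcal C_X
+\psi^2\big((X\cdot\nu)\dv_\pO X-\nu\cdot D_\pO X\,X\big)\Big\}\dH .
\end{equation}
\end{enumerate}
\end{theorem}

On regular domains the commutator can be split. If $\pO$ is of class $C^{2,\alpha}$, then $u/d^s$ is $C^1$ near $\pO$, up to the boundary, by \cite[Theorem~1.4]{ARO}. We then set $\kappa=-\partial_\nu(u/d^s)$ and $H=\dv_\pO\nu$.

\begin{corollary}\label{cor:smooth}
If $\pO$ is of class $C^{2,\alpha}$ and $\varphi:\pO\to\R$ is Lipschitz, then $\mathcal D_\Omega(\psi\varphi)$ exists almost everywhere and
\begin{equation}\label{eq:smooth}
\mathscr H_\Omega(\varphi\nu)=c_*\int_\pO\Big\{2s\,\psi\varphi\,\mathcal D_\Omega(\psi\varphi)+\big(H\psi^2-2(1+s)\psi\kappa\big)\varphi^2\Big\}\dH .
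\end{equation}
\end{corollary}

The case $s=1/2$ with $\Omega$ and $\varphi$ of class $C^\infty$ is \cite[Theorem~1.1]{GNR}. We next determine when the Hessian is controlled by the norm
\[
\|X\|_{H^{1/2}}^2=\int_\pO|X|^2+\iint_{\pO\times\pO}\frac{|X(x)-X(y)|^2}{|x-y|^n}.
\]
For Sobolev estimates of shape derivatives of local problems in nonsmooth domains, see \cite{LNP}.

\begin{theorem}\label{thm:continuity}
Let $s$ and $\Omega$ be as in Theorem~\ref{thm:main}. A bound $|\mathscr H_\Omega(X)|\le C\|X\|^2_{H^{1/2}}$ holds for all Lipschitz $X$ if and only if $u/d^s\in L^\infty(\Omega)$. In that case there are $c,C>0$, depending only on $\Omega$ and $s$, such that
\begin{equation}\label{eq:continuity}
\Big|\frac{d^2}{dt^2}T(\Omega_t)-\mathscr H_\Omega(X)\Big|\le C\,|t|\,\|X\|_\Lip\|X\|_{H^{1/2}}^2\qquad\text{whenever }|t|\,\|X\|_\Lip\le c.
\end{equation}
\end{theorem}

Finally we consider the unit ball $B$. For $h:\Sph\to\R$, let $h_\ell$ be its component along the spherical harmonics of degree $\ell$, and put
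\[
\|h\|_{H^{1/2}_*}^2=\sum_{\ell\ge0}(1+\ell)\|h_\ell\|_2^2,\qquad
\lambda_*=\frac{\Gamma(n/2)^2}{4^s\,\Gamma(n/2+s)^2},
\]
and $\Omega_h=\{\rho x:x\in\Sph,\ 0\le\rho<1+h(x)\}$.

\begin{theorem}\label{thm:ball}
Let $s\in(0,1)$. There are $c,C>0$, depending only on $n$ and $s$, such that if $\|h\|_\Lip\le c$ and $|\Omega_h|=|B|$, then
\begin{equation}\label{eq:ball}
\Big|T(B)-T(\Omega_h)-s\lambda_*\sum_{\ell\ge2}(\ell-1)\|h_\ell\|_2^2\Big|\le C\|h\|_\Lip\|h\|^2_{H^{1/2}_*}.
\end{equation}
If in addition $\Omega_h$ has its barycentre at the origin, then
\begin{equation}\label{eq:fuglede}
T(B)-T(\Omega_h)\ge\Big(\frac{s\lambda_*}3-C\|h\|_\Lip\Big)\|h\|^2_{H^{1/2}_*},
\end{equation}
and the constant $s\lambda_*/3$ is optimal.
\end{theorem}

For $s=1/2$, the infinitesimal version along smooth paths is \cite[Theorem~1.2]{GNR}.

\subsection{A formal derivation of the formula}
We first explain heuristically why a commutator appears. Writing \eqref{eq:hadamard} on $\Omega_t$ and differentiating gives \eqref{eq:hessian} with $\dot\psi=\partial_t(\psi_t\circ\Phi_t)|_{t=0}$ in place of $s\,\mathcal C_X$. Weighted traces are invariant under translations. To compute $\dot\psi(x)$ we may thus replace $X$ by $X-X(x)$, and the point $x$ no longer moves. One then expects $\dot\psi(x)$ to be the weighted trace at $x$ of the Eulerian derivative, which is $sQ_{\psi(X-X(x))\cdot\nu}$. The task is to justify this exchange of $\partial_t$ with a boundary limit.

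\subsection{Strategy of the proof}
We justify the exchange by letting $t$ be complex and using Vitali's theorem. We work with the Caffarelli--Silvestre extension \cite{CS} and flatten the boundary by a map of Dahlberg--Kenig--Stein type, see \cite{KP}. The pulled-back state $V_t$ is holomorphic in $t$. It is not positive, but the boundary Harnack principle keeps it close to a multiple of $V_0$ at every scale. This allows us to approximate $V_t$ by half-space solutions, with errors satisfying a Carleson condition uniformly in $t$. That step follows the ideas of David, Li and Mayboroda \cite{DLM} for Green functions.

The first variation at $\Omega_t$ extends to a distribution $\mu_t$ on the boundary which is holomorphic in $t$. Its averages along a random walk form a complex martingale. The Carleson condition bounds this martingale in $L^{p/2}$, in the spirit of \cite{FKP,BTZ}. Hence $\mu_t$ has a density, which for real $t$ is $\psi_t^2$ up to an explicit factor. At Lebesgue points of the density the blow-ups of $V_t$ are bounded uniformly in $t$, and Vitali's theorem applies.

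Classical relatives of parts (i) and (ii) of Theorem~\ref{thm:main} are the analytic dependence of conformal maps on the boundary curve \cite{CM} and the commutator estimate of \cite{Shen}. We do not use these results.

\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} gathers the tools. Theorem~\ref{thm:main} and Corollary~\ref{cor:smooth} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:continuity} in Section~\ref{sec:cont}, and Theorem~\ref{thm:ball} in Section~\ref{sec:ball}.

\section{Preliminaries}\label{sec:prelim}

Functions may take complex values, and the dot product is bilinear. We write $a\approx b$ if $a/b$ lies between two positive constants.

\subsection{The energy space}
Points of $\R^{n+1}_+$ are written $\xi=(x,z)=(x',x_n,z)$, and
\[
dm=k_sz^{1-2s}\,dx\,dz,\qquad k_s=2^{2s-1}\Gamma(s)/\Gamma(1-s).
\]
Let $\mathcal V$ be the space of functions in $\dot H^1(\R^{n+1}_+,m)$ whose trace on $\{z=0\}$ vanishes outside $\Omega$. It will be useful to allow a forcing term $1+\chi$, with $\chi\in C_c^\infty(\Omega)$ and $|\chi|\le1$. By \cite{CS},
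\begin{equation}\label{eq:max}
T^\chi(\Omega):=\int_\Omega(1+\chi)(u+u_\chi)=\max_{V\in\mathcal V\text{ real}}\Big\{2\int_\Omega(1+\chi)V(\cdot,0)-\int|\nabla V|^2dm\Big\}.
\end{equation}
The maximizer is the convolution of $u+u_\chi\ge0$ with the kernel $c_{n,s}z^{2s}(|x|^2+z^2)^{-n/2-s}$.

The function $Z=z^{2s}/(2sk_s)$ satisfies, for compactly supported $V$,
\begin{equation}\label{eq:Z}
\int\nabla Z\cdot\nabla V\,dm=-\int_{\R^n}V(\cdot,0).
\end{equation}
We denote by $U$ the sum of $Z$ and the maximizer in \eqref{eq:max}. Then $U\ge Z$, $U(\cdot,0)=u+u_\chi$, and
\begin{equation}\label{eq:U}
\int\nabla U\cdot\nabla V\,dm=0
\end{equation}
for all compactly supported $V\in\mathcal V$ vanishing on $\supp\chi\times\{0\}$. Near $\pO$ the equation for $U$ is thus homogeneous.

Since $|z|^{1-2s}$ is an $A_2$ weight, the Poincar\'e and Harnack inequalities and the interior H\"older estimates of \cite{FKS} are available. By even reflection they also apply near points of $\Omega\times\{0\}$.

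\subsection{The boundary Harnack principle}
Let $B'_r(x')$ denote balls of $\R^{n-1}$, and let $B_r^+(x')$ be the half ball centred at $(x',0,0)$. We set
\[
N(V;x',r)=r^{-s}\Big(\fint_{B_r^+(x')}|V|^2dm\Big)^{1/2},
\]
and omit $x'$ when it is fixed. Note that $r^2N(F;r)^2$ is a constant multiple of $r^{-n}\int_{B_r^+}|F|^2dm$.

We say that $\dv_m(A\nabla V)=\dv_mF$ in $B_r^+$ if $V\in H^1(B_r^+,m)$ vanishes on the slit $\{x_n\le0,\ z=0\}$ and $\int(A\nabla V-F)\cdot\nabla\zeta\,dm=0$ for all $\zeta$ vanishing on the slit and on the spherical part of $\partial B_r^+$. If $F=0$ we call $V$ an \emph{$A$-solution}. For bounded and uniformly elliptic $A$, possibly complex, Caccioppoli's inequality reads
\begin{equation}\label{eq:cacc}
rN(\nabla V;r/2)\le CN(V;r)+CrN(F;r).
\end{equation}

\begin{lemma}\label{lem:bhp}
Let $A$ be real, symmetric, bounded and uniformly elliptic, and let $K\ge0$, $K\not\equiv0$, be an $A$-solution in $B^+_{2r}$. The following holds with $\alpha,C>0$ depending only on $n$, $s$ and the ellipticity bounds.
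\begin{enumerate}
\item[(a)] $r^{-s}\sup_{B_r^+}K\le CN(K;r/2)$. In particular $N(K;r)\approx N(K;r/2)$.
\item[(b)] Every $A$-solution $D$ in $B^+_{r/2}$ satisfies
\[
\sup_{B^+_{r/4}}|D/K|+r^\alpha[D/K]_{C^\alpha(B^+_{r/4})}\le C\,N(D;r/2)/N(K;r).
\]
\item[(c)] If $\dv_m(A\nabla D)=\dv_mF$ in $B^+_{r/2}$, there is $\lambda\in\mathbb C$ such that, for $0<\theta\le1/8$,
\begin{align*}
|\lambda|\,N(K;r)&\le CN(D;r/2)+CrN(F;r/2),\\
N(D-\lambda K;\theta r)&\le\big(C\theta^\alpha N(D;r/2)+C_\theta\,rN(F;r/2)\big)\frac{N(K;\theta r)}{N(K;r)} .
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
As in \cite[Section~5]{CS}, reflect evenly in $z$ and halve the polar angle in the $(x_n,z)$-plane. The slit ball becomes a half ball, and the equation becomes a symmetric equation with an $A_2$ weight. For such equations, the Carleson estimate and the H\"older continuity of quotients of nonnegative solutions vanishing on the flat boundary are proved in \cite{FKJ}. Together with Harnack's inequality, they give (a), and (b) when $D\ge0$. A real $D$ is bounded in $B^+_{3r/8}$ by $Cr^sN(D;r/2)$. There it is the difference of the nonnegative solutions with boundary values $D^+$ and $D^-$. This gives (b) in general.

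For (c), let $D_1$ solve the same equation as $D$ and vanish on the spherical part of $\partial B^+_{r/2}$. The energy estimate and Poincar\'e's inequality give $N(D_1;r/2)\le CrN(F;r/2)$. Apply (b) to $D-D_1$, and let $\lambda$ be the value of the quotient at the centre. The contribution of $D_1$ has the stated form, because $N(K;\theta r)\ge c_\theta N(K;r)$ by (a).
\end{proof}

\subsection{The flat profile}
The extension of $y_+^s$ is
\[
P(y,z)=2^{-s}\big(\sqrt{y^2+z^2}+y\big)^s=\rho^s\cos^{2s}(\omega/2),\qquad (y,z)=\rho(\cos\omega,\sin\omega).
\]
For $|\arg\tau|<\pi/4$ we put $P_\tau(x,z)=P(\tau x_n,z)$, using principal branches. For $x_n<0$ this equals $2^{-s}z^{2s}(\sqrt{\tau^2x_n^2+z^2}+\tau|x_n|)^{-s}$. Hence $P_\tau$ is $s$-homogeneous and holomorphic in $\tau$. Locally uniformly in $\tau$ we have $|\nabla P_\tau|\le C(\rho^{s-1}+z^{2s-1}\rho^{-s})$, where now $(x_n,z)=\rho(\cos\omega,\sin\omega)$, and therefore
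\begin{equation}\label{eq:angular}
N(P_\tau;r)\approx1,\qquad \int_0^\pi|\nabla P_\tau|^2z^{1-2s}\rho\,d\omega\le C .
\end{equation}

\begin{lemma}\label{lem:flux}
For every compactly supported Lipschitz function $\zeta(y,z)$,
\[
-k_s\iint_{z>0}\big((P_y^2-P_z^2)\zeta_y+2P_yP_z\zeta_z\big)z^{1-2s}\,dy\,dz=c_*\zeta(0).
\]
\end{lemma}

\begin{proof}
The field $k_sz^{1-2s}(2P_y\nabla P-|\nabla P|^2e_y)$ is divergence free, and its vertical component vanishes on $\{z=0\}$ away from the origin. So it suffices to compute its flux through the unit half circle. There $P_y=P_\rho=sP$ and $|\nabla P|^2=s^2P^2/\cos^2(\omega/2)$. The flux is therefore
\[
k_ss^2\int_0^\pi(\sin\omega)^{1-2s}\cos^{4s-2}(\omega/2)\,d\omega=k_ss^2\,2^{1-2s}\Gamma(s)\Gamma(1-s)=c_*.\qedhere
\]
\end{proof}

\subsection{A martingale estimate}
For $t=0$ the next lemma is the reverse H\"older inequality of Dol\'eans-Dade and Meyer \cite{DM}. We need a version with a complex parameter.

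\begin{lemma}\label{lem:mart}
Let $(\mathcal F_k)_{k\ge0}$ be a filtration. Let $R_k(t)$ be $\mathcal F_{k+1}$-measurable and holomorphic in $|t|<t_0$, with $R_k(0)$ real and with values in a fixed compact set $\mathcal K\subset\{\operatorname{Re}>0\}$. Assume that for all $k$ and $t$
\[
\E[R_k(t)\mid\mathcal F_k]=1,\qquad \E\Big[\sum_{j\ge k}|R_j(t)-1|^2\Bigm|\mathcal F_k\Big]\le C_0 .
\]
Then there are $p>2$, $t_1>0$ and $C$, depending only on $t_0,\mathcal K,C_0$, such that $\Pi_l(t)=\prod_{k<l}R_k(t)$ satisfies $\E|\Pi_l(t)|^{p/2}\le C$ for all $l$ and $|t|\le t_1$.
\end{lemma}

\begin{proof}
Let $S_l(t)=\sum_{k<l}\log R_k(t)$. We have $\log R=R-1+O(|R-1|^2)$ on $\mathcal K$, and martingale differences are orthogonal. Hence
\begin{equation}\label{eq:bmo}
\E\big[|S_l(t)-S_k(t)|\bigm|\mathcal F_k\big]\le C\qquad(k\le l).
\end{equation}

Consider first the positive martingale $\Pi_k=\Pi_k(0)$. By \eqref{eq:bmo} there is $\delta\in(0,1)$ such that $\mathbb P(\Pi_l>\delta\Pi_k\mid\mathcal F_k)\ge1/2$. For $\lambda\ge1$, let $\sigma$ be the first time at which $\Pi_k>\lambda$. Then $\Pi_\sigma\le C\lambda$, so
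\[
\E[\Pi_l;\Pi_l>\lambda]\le\E[\Pi_\sigma;\sigma\le l]\le C\lambda\,\mathbb P(\sigma\le l)\le2C\lambda\,\mathbb P(\Pi_l>\delta\lambda).
\]
Multiplying by $\eps\lambda^{\eps-1}$ and integrating over $\lambda\ge1$ gives $\E\Pi_l^{1+\eps}\le1+C\eps\,\E\Pi_l^{1+\eps}$. Since $\Pi_l$ is bounded, $\E\Pi_l^{1+\eps}\le2$ for a fixed small $\eps>0$.

Now let $\Sigma_k=S_k(t)-S_k(0)$ with $|t|\le t_0/2$. Cauchy's formula and \eqref{eq:bmo} give $|\Sigma_{k+1}-\Sigma_k|\le C|t|$ and $\E[|\Sigma_l-\Sigma_k|\mid\mathcal F_k]\le C|t|$. Thus the martingale $k\mapsto\E[\Sigma_l\mid\mathcal F_k]$ has initial value and BMO norm at most $C|t|$. By the John--Nirenberg inequality for martingales \cite{Gar}, $\E e^{b|\Sigma_l|}\le C$ whenever $b|t|\le c$. Since $\Pi_l(t)=\Pi_l(0)e^{\Sigma_l}$, H\"older's inequality gives the claim with $p=2+\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

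\subsection{Deformations and the bulk expansion}
Let $\hat X$ be a compactly supported Lipschitz field on $\overline{\R^{n+1}_+}$ with zero $z$-component. We require that $\hat X=X$ on $\pO\times\{0\}$ and $\hat X=0$ near $\supp\chi\times\{0\}$. Put $\Phi_t=\mathrm{Id}+t\hat X$. For small real $t$, the set $\Omega_t$ does not depend on the extension, since the degree of $\Phi_t(\cdot,0)$ on $\Omega$ depends only on its boundary values. Moreover $\partial\Omega_t$ is again locally a Lipschitz graph. Let $U_t$ be the function $U$ associated with $\Omega_t$.

For an invertible matrix $L$ we write $A[L]=(\det L)L^{-1}L^{-T}$, and we set $\mathsf B_t=A[D\Phi_t]-I$. On a complex disc $|t|\,\Lip(\hat X)\le c$, the map $t\mapsto\mathsf B_t\in L^\infty$ is holomorphic and $|\mathsf B_t|\le C|t||D\hat X|\le1/2$. By the Lax--Milgram theorem there is a unique $W_t\in\mathcal V$ with
\begin{equation}\label{eq:W}
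\int(I+\mathsf B_t)\nabla W_t\cdot\nabla V\,dm=-\int\mathsf B_t\nabla U\cdot\nabla V\,dm\qquad(V\in\mathcal V).
\end{equation}
It depends holomorphically on $t$, and $W_0=0$.

\begin{proposition}\label{prop:bulk}
For real $t$ in this disc, $U_t\circ\Phi_t=U+W_t$ and
\begin{equation}\label{eq:bulk}
T^\chi(\Omega_t)=T^\chi(\Omega)-\int\mathsf B_t\nabla U\cdot\nabla U\,dm+\int(I+\mathsf B_t)\nabla W_t\cdot\nabla W_t\,dm .
\end{equation}
In particular $t\mapsto T^\chi(\Omega_t)$ is analytic, and
\begin{equation}\label{eq:bulk1}
\frac d{dt}T^\chi(\Omega_t)\Big|_{t=0}=\int\big(2D\hat X\nabla U\cdot\nabla U-|\nabla U|^2\dv\hat X\big)\,dm .
\end{equation}
\end{proposition}

\begin{proof}
Let $J_t=\det D\Phi_t$, and let $\mathcal E_t$ be the functional in \eqref{eq:max} for $\Omega_t$, pulled back to $\mathcal V$. Since $Z\circ\Phi_t=Z$, a change of variables in \eqref{eq:Z} gives
\[
\int\mathsf B_t\nabla Z\cdot\nabla V\,dm=-\int_{\R^n}\big((J_t-1)V\big)(\cdot,0).
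\]
Also $\mathsf B_t\nabla Z\cdot\nabla Z=(J_t-1)Z_z^2$, which has zero integral on each hyperplane $\{z=\text{const}\}$. Hence
$\mathcal E_t(V)=\mathcal E_0(V)-\int\mathsf B_t\nabla(V+Z)\cdot\nabla(V+Z)\,dm$. Writing $V=U-Z+W$, we obtain
\[
\mathcal E_t(V)=T^\chi(\Omega)-\int|\nabla W|^2dm-\int\mathsf B_t\nabla(U+W)\cdot\nabla(U+W)\,dm .
\]
The maximum is attained at $W=W_t$, and its value is \eqref{eq:bulk}.
\end{proof}

By the chain rule, $(U_t-U)/t$ converges in $L^2_{\rm loc}(m)$ to the \emph{Eulerian derivative}
\begin{equation}\label{eq:euler}
q_X=\partial_tW_t|_{t=0}-\hat X\cdot\nabla U ,
\end{equation}
which is linear in $X$. The difference quotients solve the homogeneous equation near each point of $\Omega\times\{0\}$, so the convergence is uniform there. In particular $q_X$ is continuous on $\Omega\times\{0\}$, which we identify with $\Omega$. A constant field $X=e$ translates the domain, so $q_e=-e\cdot\nabla U$.

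\subsection{Flattening the boundary}
Until the end of Section~\ref{ssec:blow} we assume that $\|X\|_\Lip\le1$ and $\chi=0$, and all constants are independent of $X$. We also allow the case $X=0$, $\chi\ne0$, with constants depending on $\chi$.

Fix a boundary point. After a rigid motion it is the origin, and near it $\Omega=\{x_n>b(x')\}$, where $b$ is Lipschitz on $\R^{n-1}$. Let $Y:\R^{n-1}\to\R^n$ be Lipschitz, with $Y(x')=X(x',b(x'))$ near $0$. Let $\phi\ge0$ be an even mollifier supported in $B_1'$. Put $G=(b,Y)$ and $G_\rho=(b_\rho,Y_\rho)=\phi_{\eps\rho}*G$, where $\eps\in(0,1)$ is so small that $|\partial_\rho b_\rho|\le1/2$. We define
\[
\Psi_t(x,z)=\big((x',\,x_n+b_\rho(x'))+tY_\rho(x'),\ z\big),\qquad\rho=\sqrt{x_n^2+z^2}.
\]
The map $\Psi_0$ is bi-Lipschitz and sends $\{x_n>0,\ z=0\}$ onto the epigraph of $b$. We choose $\hat X$ equal to $(Y_\rho,0)\circ\Psi_0^{-1}$ near the origin. Then $\Psi_t=\Phi_t\circ\Psi_0$ in $B^+_{10r_0}(0)$ for some small $r_0>0$.

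By \eqref{eq:U} and \eqref{eq:W}, for complex $|t|\le t_0$,
\[
V_t=(U+W_t)\circ\Psi_0\quad\text{is an $A_t$-solution in }B^+_{10r_0}(0),\qquad A_t=A[D\Psi_t].
\]
It is holomorphic in $t$ with values in $H^1(B_{10r_0}^+(0),m)$, and $|A_t-A_0|\le C|t|$. For real $t$ we have $V_t=U_t\circ\Psi_t\ge Z$. We shall decrease $t_0$ finitely many times.

We now freeze the coefficients. Let $M=(M_b,M_Y)=M(x',r)$ be the mean of $\nabla G_\rho(y')$ over $(y',\rho)\in B_r'(x')\times(0,r)$, and set
\begin{gather*}
\beta(x',r)^2=\fint_0^r\fint_{B_r'(x')}\big(|\nabla G_\rho-M|^2+|\partial_\rho G_\rho|^2\big)\,dy'\,d\rho,\\
L_t(y,z)=\big((y',\,y_n+M_by')+tM_Yy',\ z\big),\qquad j_t=\det L_t,\qquad\tau_t=(L_t^{-T}e_n\cdot L_t^{-T}e_n)^{-1/2}.
\end{gather*}
For $|t|\le t_0$, the number $j_t$ is close to $1$ and $\tau_t$ stays in a compact subset of $\{|\arg\tau|<\pi/4\}$. For real $t$,
\begin{equation}\label{eq:model}
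P_{\tau_t}\circ L_t^{-1}(y,z)=P(e\cdot y,z),\qquad e=\tau_tL_t^{-T}e_n,\quad|e|=1 .
\end{equation}
So $P_{\tau_t}$ is an $A[L_t]$-solution for real $t$, and by analytic continuation for complex $t$. From \eqref{eq:angular} and the definitions we get $\beta\le C$ and
\begin{equation}\label{eq:freeze}
rN\big(|D\Psi_t-L_t|\,|\nabla P_{\tau_t}|;x',r\big)\le C\beta(x',r),\qquad|M(x',\theta r)-M(x',r)|\le C_\theta\,\beta(x',r).
\end{equation}

For $\theta\le1/8$ we also have the Carleson estimate
\begin{equation}\label{eq:beta}
\sum_{j\ge0}\fint_{B'_r(x')}\beta(y',\theta^jr)^2\,dy'\le C .
\end{equation}
Indeed, $\beta(y',r)$ only increases if $M$ is replaced by $\nabla G_r(y')$. After this replacement, Plancherel's theorem bounds $\int_{\R^{n-1}}\beta(\cdot,r)^2$ by the integral of $|\widehat{\nabla G}(w)|^2$ against
\[
\fint_0^r\fint_{|h|<r}\Big(|e^{ih\cdot w}\hat\phi(\eps\rho w)-\hat\phi(\eps rw)|^2+|\nabla\hat\phi(\eps\rho w)|^2\Big)dh\,d\rho\le C\min\big\{r^2|w|^2,(r|w|)^{-1}\big\}.
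\]
The sum of these bounds over the radii $\theta^jr$ is at most $C$. In \eqref{eq:beta} only the values of $\nabla G$ in $B'_{3r}(x')$ enter the convolutions. We may thus replace $\nabla G$ by its restriction to that ball, and \eqref{eq:beta} follows.

\subsection{Approximation by flat profiles}
The following lemma replaces positivity when $t$ is complex.

\begin{lemma}\label{lem:compare}
For $|t|\le t_0$, $|x'|\le4r_0$ and $r\le r_0$ there is $\lambda\in\mathbb C\setminus\{0\}$ such that
\[
N(\lambda V_t-V_0;x',r)\le C|t|\,N(V_0;x',r).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bhp}(a) it suffices to treat $r=\vartheta^kr_0$ for some fixed $\vartheta\le1/8$. We prove the estimate by induction on $k$, with a constant $C_1\ge1$ such that $C_1t_0\le1$. For $k=0$ it holds with $\lambda=1$ and $C_1$ large, since $V_t$ is holomorphic and $V_0\ge Z$.

Assume that it holds at scale $r$, and let $D=\lambda V_t-V_0$. Then $\dv_m(A_0\nabla D)=\dv_mF$ with $F=(A_0-A_t)\nabla(\lambda V_t)$. By \eqref{eq:cacc}, $rN(F;r/2)\le C|t|N(V_0;r)$. Lemma~\ref{lem:bhp}(c) gives $\lambda'$ with $|\lambda'|\le CC_1|t|$ and
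\[
N\big(\lambda V_t-(1+\lambda')V_0;\vartheta r\big)\le(C\vartheta^\alpha C_1+C_\vartheta)\,|t|\,N(V_0;\vartheta r).
\]
Choose $\vartheta$ with $C\vartheta^\alpha\le1/4$, then $C_1\ge4C_\vartheta$, and then $t_0$ so that $|\lambda'|\le1/2$. The estimate then holds at scale $\vartheta r$ with $\lambda/(1+\lambda')$.
\end{proof}

Let $E_t(x',r)\in[0,1]$ be the sine of the angle between $V_t$ and $P_{\tau_t}$ in $L^2(B_r^+(x'),m)$, where $\tau_t$ is frozen at $(x',r)$. Thus
\[
E_t(x',r)=\min_{a\in\mathbb C}\frac{N(V_t-aP_{\tau_t};x',r)}{N(V_t;x',r)}=\min_{a\in\mathbb C}\frac{N(P_{\tau_t}-aV_t;x',r)}{N(P_{\tau_t};x',r)} .
\]

\begin{lemma}\label{lem:decay}
There is $\theta\in(0,1/8]$ such that, for $|t|\le t_0$, $|x'|\le4r_0$ and $r\le r_0$,
\[
E_t(x',\theta r)\le\tfrac12E_t(x',r)+C\beta(x',r).
\]
\end{lemma}

\begin{proof}
Write $E=E_t(x',r)$ and $\beta=\beta(x',r)$. Since $E_t\le1$, we may assume that $\beta$ is smaller than a constant depending on $\theta$. Below, constants without a subscript are independent of $\theta$.

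Let $K\ge0$ be the $A_0$-solution in $B_r^+$ with the boundary values of $P_{\tau_0}$. By \eqref{eq:freeze} and the energy estimate, $N(K-P_{\tau_0};r)\le C\beta$. Hence $N(K;r')\approx1$ for $\theta r\le r'\le r$. Lemma~\ref{lem:bhp}(b), with $r/2$ in place of $r$, gives
\begin{equation}\label{eq:growth}
N(V_0;\theta r)\le CN(V_0;r).
\end{equation}

Choose $a$ such that $D=P_{\tau_t}-aV_t$ satisfies $N(D;r)\le CE$. We have $\dv_m(A_t\nabla D)=\dv_mF_1$ with $F_1=(A_t-A[L_t])\nabla P_{\tau_t}$. So \eqref{eq:cacc} and \eqref{eq:freeze} give $rN(\nabla D;r/2)\le C(E+\beta)$. Therefore $\dv_m(A_0\nabla D)=\dv_mF$, where
\[
F=F_1+(A_0-A_t)\nabla D,\qquad rN(F;r/2)\le C(\beta+|t|E).
\]
By Lemma~\ref{lem:bhp}(c) and \eqref{eq:growth} there is $\lambda$ with
\[
|\lambda|N(V_0;\theta r)\le C(E+\beta),\qquad N(D-\lambda V_0;\theta r)\le C\theta^\alpha E+C_\theta(\beta+|t|E).
\]
By Lemma~\ref{lem:compare} at scale $\theta r$, we can replace $\lambda V_0$ by a multiple of $V_t$, at the cost of $C|t|(E+\beta)$. By \eqref{eq:freeze}, replacing $\tau_t$ by its value at scale $\theta r$ costs $C_\theta\beta$. Hence
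\[
E_t(x',\theta r)\le(C\theta^\alpha+C_\theta|t|)E+C_\theta\beta .
\]
It remains to choose first $\theta$ and then $t_0$.
\end{proof}

From now on $\theta$ is fixed. We put
\[
r_k=\theta^kr_0,\qquad N_{t,k}(x')=N(V_t;x',r_k),\qquad\gamma_k(x')=2^{-k}+\sum_{j\le k}2^{j-k}\beta(x',r_j),
\]
and we write $j_{t,k}$ and $\tau_{t,k}$ for the quantities frozen at $(x',r_k)$. Let $a_{t,k}P_{\tau_{t,k}}$ be the orthogonal projection of $V_t$ onto $\mathbb CP_{\tau_{t,k}}$ in $L^2(B^+_{r_k}(x'),m)$. Then $|a_{t,k}|\le CN_{t,k}$, and $a_{t,k}>0$ for real $t$. Iterating Lemma~\ref{lem:decay} gives
\begin{equation}\label{eq:flat}
N(V_t-a_{t,k}P_{\tau_{t,k}};x',r_k)\le C\gamma_k(x')N_{t,k}(x').
\end{equation}
We have $\gamma_j^2\le C4^{-j}+C\sum_{i\le j}2^{i-j}\beta(\cdot,r_i)^2$. Using $\beta\le C$ for $i<k$ and \eqref{eq:beta} for $i\ge k$, we obtain
\begin{equation}\label{eq:gamma}
\gamma_k\le C,\qquad\sum_{j\ge k}\fint_{B'_{r_k}(x')}\gamma_j^2\le C .
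\end{equation}

\subsection{The density of the first variation}
Let $\mathbf e_t=(D\Psi_t)^{-1}e_n$. For Lipschitz $\zeta$ vanishing outside $B^+_{9r_0}(0)$, define
\begin{equation}\label{eq:mu}
\mu_t(\zeta)=-\int\Big\{2(\mathbf e_t\cdot\nabla V_t)\,A_t\nabla V_t-(A_t\nabla V_t\cdot\nabla V_t)\,\mathbf e_t\Big\}\cdot\nabla\zeta\,dm .
\end{equation}
For real $t$, formula \eqref{eq:bulk1} and a change of variables show that $\mu_t(\zeta)$ is the first variation of $T^\chi$ at $\Omega_t$ along the field $-(\zeta\circ\Psi_t^{-1})e_n$. It therefore depends only on $\zeta(\cdot,0,0)$. By holomorphy the same is true for complex $t$, so $\mu_t$ is a distribution in the variable $x'$. Moreover $\mu_0\ge0$, because $T^\chi$ increases with the domain.

Let $\zeta(y')$ be supported in $B'_{r_k/4}(x')$, with $\int\zeta=1$ and $|\nabla\zeta|\le Cr_k^{-n}$. We claim that
\begin{align}
|\mu_t(\zeta)-c_*j_{t,k}a_{t,k}^2|&\le C\gamma_kN_{t,k}^2,\label{eq:mu1}\\
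|\lambda^2\mu_t(\zeta)-\mu_0(\zeta)|&\le C|t|N_{0,k}^2,\label{eq:mu2}
\end{align}
where all quantities are taken at $x'$, and $\lambda$ is given by Lemma~\ref{lem:compare} with $r=r_k$.

To see this, extend $\zeta$ as $\zeta(y')(1-4\rho/r_k)_+$, which vanishes outside $B^+_{r_k/2}(x')$. Suppose that in \eqref{eq:mu} we replace $D\Psi_t$ by $L_t$ and $V_t$ by $P_{\tau_t}$. Then $\mathbf e_t$ becomes $e_n$, and the field in braces does not depend on $y'$. Its first $n-1$ components therefore do not contribute. Its last two components are $j_t(P_y^2-P_z^2)$ and $2j_t\tau_tP_yP_z$, evaluated at $(\tau_ty_n,z)$. For real $t$, the substitution $y=\tau_ty_n$ and Lemma~\ref{lem:flux} give the value $c_*j_t$. By holomorphy this also holds for complex $t$. Now \eqref{eq:cacc}, \eqref{eq:freeze} and \eqref{eq:flat} give
\[
r_kN\big(\nabla(V_t-a_{t,k}P_{\tau_{t,k}});r_k/2\big)\le C\gamma_kN_{t,k}.
\]
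This bound, \eqref{eq:freeze} and the Cauchy--Schwarz inequality control the error made in the replacement, and \eqref{eq:mu1} follows. In the same way, \eqref{eq:cacc} and Lemma~\ref{lem:compare} give $r_kN(\nabla(\lambda V_t-V_0);r_k/2)\le C|t|N_{0,k}$, which implies \eqref{eq:mu2}.

We now choose particular test functions. Let $\mathsf z_0,\mathsf z_1,\dots$ be independent random vectors, uniformly distributed in $B'_{1/8}(0)$. Let $\eta$ be the density of $\sum_j\theta^j\mathsf z_j$. It is radially nonincreasing and supported in $B'_{1/4}(0)$. It is smooth, since its Fourier transform decays faster than any power. Set $\eta_k=r_k^{1-n}\eta(\cdot/r_k)$ and $\mu_{t,k}=\eta_k*\mu_t$. By construction,
\begin{equation}\label{eq:mean}
\mu_{t,k}(x')=\E\,\mu_{t,k+1}(x'+r_k\mathsf z_k).
\end{equation}

\begin{lemma}\label{lem:nondeg}
For $|x'|\le3r_0$ and $|t|\le t_0$ we have $|\mu_{t,k}(x')|\approx N_{t,k}(x')^2$.
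\end{lemma}

\begin{proof}
By \eqref{eq:mu2} and Lemma~\ref{lem:compare} it suffices to consider $t=0$. The upper bound follows from \eqref{eq:mu1}.

By \eqref{eq:flat} and \eqref{eq:mu1}, there is $\gamma_*>0$ such that $\mu_{0,j}(y')\ge cN_{0,j}(y')^2$ whenever $\gamma_j(y')\le\gamma_*$. Fix $\delta>0$ such that $\eta\ge c$ on $B'_{2\delta}(0)$. By \eqref{eq:gamma} there are $j\le k+C$ with $r_j\le\delta r_k$, and $y'\in B'_{\delta r_k}(x')$, such that $\gamma_j(y')\le\gamma_*$. Then $\eta_k(\cdot-x')\ge c\,\eta_j(\cdot-y')$. Since $\mu_0\ge0$, Lemma~\ref{lem:bhp}(a) gives
\[
\mu_{0,k}(x')\ge c\,\mu_{0,j}(y')\ge cN_{0,j}(y')^2\ge cN_{0,k}(x')^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:density}
There are $p>2$ and $t_1>0$ such that, for $|t|<t_1$, the distribution $\mu_t$ has a density $g_t$ in $B'_{r_0}(0)$ with $\|g_t\|_{L^{p/2}}\le C$. The map $t\mapsto g_t\in L^{p/2}$ is holomorphic.
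\end{proposition}

\begin{proof}
For $|x'|\le2r_0$ consider the random walk $\mathsf x_k=x'+\sum_{j<k}r_j\mathsf z_j$, with its natural filtration. Set
\[
R_k(t)=\mu_{t,k+1}(\mathsf x_{k+1})/\mu_{t,k}(\mathsf x_k).
\]
By \eqref{eq:mean}, $\E[R_k(t)\mid\mathcal F_k]=1$. By Lemmas~\ref{lem:nondeg} and~\ref{lem:bhp}(a), $R_k(0)\approx1$.

Both $\eta_k(\cdot-\mathsf x_k)$ and $\eta_{k+1}(\cdot-\mathsf x_{k+1})$ are admissible in \eqref{eq:mu1} and \eqref{eq:mu2}, at the point $\mathsf x_k$ and the scale $r_k$. Hence
\[
|R_k(t)-1|\le C\gamma_k(\mathsf x_k),\qquad|R_k(t)-R_k(0)|\le C|t| .
\]
For $j>k$, the law of $\mathsf x_j$ given $\mathcal F_k$ is supported in $B'_{r_k}(\mathsf x_k)$ and has density at most $Cr_k^{1-n}$. So \eqref{eq:gamma} shows that Lemma~\ref{lem:mart} applies, once $t_0$ is small. As $|\mu_{t,0}|\le C$, we get $\E|\mu_{t,k}(\mathsf x_k)|^{p/2}\le C$.

Integrating in $x'$ over $B'_{2r_0}(0)$ bounds $\mu_{t,k}$ in $L^{p/2}(B'_{r_0}(0))$. Since $\mu_{t,k}\to\mu_t$ in distributions, the first claim follows. The map $t\mapsto g_t$ is bounded in $L^{p/2}$ and is holomorphic when tested against smooth functions, so it is holomorphic.
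\end{proof}

\subsection{The weighted trace and its derivative}\label{ssec:blow}

\begin{proposition}\label{prop:blow}
For almost every $x'\in B'_{r_0}(0)$ there is a holomorphic function $t\mapsto a_t(x')$ on $|t|<t_1/2$ with the following properties. Let $x=(x',b(x'))$ and $x_t=x+tX(x)$, and let $\nu_t$ be the outer normal to $\Omega_t$ at $x_t$. Let $j_t$ be formed with $M=\nabla G(x')$. Then
\begin{align}
c_*j_t\,a_t(x')^2&=g_t(x'),\label{eq:a1}\\
a_t(x')&=\lim_{r\downarrow0}r^{-s}U_t(x_t-r\nu_t,0)\qquad\text{for real }t,\label{eq:a2}\\
\partial_ta_t(x')|_{t=0}&=\lim_{r\downarrow0}r^{-s}q_{X-X(x)}(x-r\nu_0,0).\label{eq:a3}
\end{align}
\end{proposition}

\begin{proof}
\emph{Choice of the point.} Write $g_t=\sum_it^ig^{(i)}$. By Cauchy's estimates, the map $x'\mapsto((t_1/2)^ig^{(i)}(x'))_i$ is integrable with values in $\ell^1$. Let $x'$ be a Lebesgue point of this map and of $\nabla G$, at which $G$ is differentiable and $\gamma_k(x')\to0$. By \eqref{eq:gamma}, almost every point has these properties.

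At such a point, $\mu_{t,k}(x')\to g_t(x')$ uniformly in $|t|\le t_1/2$. Also $M(x',r_k)\to\nabla G(x')$, and we let $L_t,j_t,\tau_t$ correspond to this limit. By Lemma~\ref{lem:nondeg}, $N_{t,k}(x')$ is bounded uniformly in $t$ and $k$.

\emph{Blow-up on the fixed domain.} The functions $V_t^r(\xi)=r^{-s}V_t((x',0,0)+r\xi)$ are holomorphic in $t$. By the last observation, they are bounded in $L^2_{\rm loc}(m)$ as $r\to0$, uniformly in $t$. For real $t$ we have $a_{t,k}>0$, so \eqref{eq:mu1} gives
\[
a_{t,k}\to a_t:=\big(g_t(x')/(c_*j_t)\big)^{1/2}.
\]
By \eqref{eq:flat} and the homogeneity of $P_{\tau_t}$, it follows that
\begin{equation}\label{eq:blow}
V_t^r\to a_tP_{\tau_t}\quad\text{in }L^2_{\rm loc}(m)\quad\text{as }r\to0 .
\end{equation}
By Vitali's theorem, $V_t^r$ converges for all complex $|t|<t_1/2$, together with its $t$-derivatives. The limit is holomorphic, and it is proportional to $P_{\tau_t}\neq0$ for real $t$, hence for all $t$. So $a_t$ extends holomorphically, and \eqref{eq:a1} and \eqref{eq:blow} hold in the whole disc.

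\emph{Return to the moving domain.} Let $t$ be real, and put
\[
\Psi_t^r(\xi)=r^{-1}\big(\Psi_t((x',0,0)+r\xi)-(x_t,0)\big),\qquad U_t^r(\xi)=r^{-s}U_t((x_t,0)+r\xi),
\]
so that $V_t^r=U_t^r\circ\Psi_t^r$. The maps $\Psi_t^r$ are uniformly bi-Lipschitz, preserve $z$, and are affine in $t$. They converge locally uniformly to $L_t$, because $G$ is differentiable at $x'$ and $\phi$ is even. By \eqref{eq:blow} and \eqref{eq:model},
\[
U_t^r\to U_t^0:=(a_tP_{\tau_t})\circ L_t^{-1}\quad\text{in }L^2_{\rm loc}(m),\qquad U_t^0(y,z)=a_tP(-\nu_t\cdot y,z).
\]
For small $r$, the even reflection of $U_t^r$ solves the homogeneous equation in a fixed ball around $(-\nu_t,0)$. By the interior H\"older estimate the convergence is uniform near that point. Since $P(1,0)=1$, this gives \eqref{eq:a2}.

\emph{The derivative.} Let $q^r(\xi)=r^{-s}q_{X-X(x)}((x,0)+r\xi)$. Since $q_{X-X(x)}=q_X+X(x)\cdot\nabla U$, formula \eqref{eq:euler} gives
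\[
q^r=\big(\partial_tV_t^r|_{t=0}\big)\circ(\Psi_0^r)^{-1}-\big(\partial_t\Psi_t^r\circ(\Psi_0^r)^{-1}\big)\cdot\nabla U_0^r .
\]
By Caccioppoli's inequality, $\nabla U_0^r\rightharpoonup\nabla U_0^0$ in $L^2_{\rm loc}(m)$. We have seen that the other factors converge strongly. By the chain rule, $q^r\rightharpoonup\partial_tU_t^0|_{t=0}$ in $L^2_{\rm loc}(m)$. The functions $q^r$ also solve the homogeneous equation near $(-\nu_0,0)$, so they converge uniformly there. Therefore
\[
q^r(-\nu_0,0)\to\partial_t\big(a_t\,(\nu_t\cdot\nu_0)^s\big)\big|_{t=0}=\partial_ta_t|_{t=0},
\]
because $|\nu_t|=1$. This is \eqref{eq:a3}.
\end{proof}

\subsection{The Eulerian derivative}

\begin{proposition}\label{prop:first}
The traces $\psi$ and $\psi_\chi$ exist almost everywhere and belong to $L^2(\pO)$. For every Lipschitz $X$, formula \eqref{eq:hadamard} holds, and the Eulerian derivative of the torsion function is
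\begin{equation}\label{eq:qQ}
q_X=s\,Q_{\psi\,X\cdot\nu}\quad\text{in }\Omega .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $|\chi|\le1$. Apply Propositions~\ref{prop:density} and~\ref{prop:blow} with the zero deformation and the forcings $1$ and $1+\chi$. They show that the traces exist and belong to $L^2$. Since $j_0=1$, they also give $\mu_0=c_*(\psi+\psi_\chi)^2dx'$. As $\mu_0\ge0$, this identity extends from smooth to Lipschitz test functions.

On the graph we have $dx'=-e_n\cdot\nu\dH$. We have thus proved
\begin{equation}\label{eq:hadchi}
\frac d{dt}T^\chi(\Omega_t)\Big|_{t=0}=c_*\int_\pO(\psi+\psi_\chi)^2X\cdot\nu\dH
\end{equation}
for fields $X=-\zeta e_n$ supported in the chart. Near each of its points, $\pO$ is a Lipschitz graph in $n$ linearly independent directions. Both sides of \eqref{eq:hadchi} are linear in $X$, so a partition of unity gives the formula for all $X$. The case $\chi=0$ is \eqref{eq:hadamard}.

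Finally, $T^\chi(\Omega_t)-T^{-\chi}(\Omega_t)=4\int\chi u_t$. Differentiating with \eqref{eq:hadchi} gives
\[
\int_\Omega\chi\,q_X=c_*\int_\pO\psi\psi_\chi\,X\cdot\nu\dH .
\]
Since $c_*=s\,\Gamma(s)\Gamma(1+s)$, comparison with \eqref{eq:large} yields \eqref{eq:qQ}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\chi=0$. By scaling we may assume $\|X\|_\Lip\le1$. The analyticity of $T(\Omega_t)$ is part of Proposition~\ref{prop:bulk}.

In each chart, \eqref{eq:a1} and Proposition~\ref{prop:density} give $\|a_t\|_{L^p}\le C$ for $|t|<t_1/2$. Since $a_t(x')$ is holomorphic for almost every $x'$, Cauchy's formula and Fubini's theorem show that $t\mapsto a_t\in L^p$ is holomorphic, with $\|\partial_ta_t|_{t=0}\|_{L^p}\le C$. By \eqref{eq:a2}, $a_t=\psi_t\circ\Phi_t$ for real $t$. By \eqref{eq:a3} and \eqref{eq:qQ}, the limit \eqref{eq:commutator} exists and $\partial_ta_t|_{t=0}=s\,\mathcal C_X$. Covering $\pO$ by finitely many charts proves (i) and (ii).

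Now apply \eqref{eq:hadamard} on the Lipschitz set $\Omega_t$, with the field $X\circ\Phi_t^{-1}$. The area formula gives
\[
\frac d{dt}T(\Omega_t)=c_*\int_\pO(\psi_t\circ\Phi_t)^2\,X\cdot\operatorname{cof}(I+tD_\pO X)\nu\dH .
\]
The vector $\operatorname{cof}(I+tD_\pO X)\nu$ is a polynomial in $t$ with bounded coefficients. Its derivative at $0$ is $(\dv_\pO X)\nu-(D_\pO X)^T\nu$. By (i) and (ii) we may differentiate under the integral sign, and \eqref{eq:hessian} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
For $X=\varphi\nu$ we have $\dv_\pO X=H\varphi$ and $D_\pO X\,X=0$. By \eqref{eq:qQ} for the constant field $X(x)$,
\[
sQ_{\psi(X-X(x))\cdot\nu}=sQ_{\psi\varphi}+\varphi(x)\,\nu(x)\cdot\nabla u .
\]
Since $u/d^s$ is $C^1$ up to the boundary,
\[
\nu(x)\cdot\nabla u(x-r\nu(x))=-s\psi r^{s-1}-(1+s)\kappa r^s+o(r^s).
\]
Hence $\mathcal D_\Omega(\psi\varphi)$ exists wherever $\mathcal C_X$ does, and $s\,\mathcal C_X=s\,\mathcal D_\Omega(\psi\varphi)-(1+s)\kappa\varphi$. Inserting this in \eqref{eq:hessian} gives \eqref{eq:smooth}.
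\end{proof}

\section{Proof of Theorem~\ref{thm:continuity}}\label{sec:cont}

In this section $U$ corresponds to the forcing $1$.

\subsection{The continuity estimate}
Assume that $u\le Cd^s$. The extension kernel then gives $U\le Cr^s$ within distance $r$ of $\pO\times\{0\}$, for bounded $r$. Take a Whitney decomposition of $\R^{n+1}\setminus(\pO\times\{0\})$ into cubes $K$ of side $l_K$, with a partition of unity $(\phi_K)$ supported in slightly larger cubes $K^*$. By Caccioppoli's inequality,
\begin{equation}\label{eq:whitney}
\int_{K^*\cap\R^{n+1}_+}|\nabla U|^2dm\le Cl_K^n\qquad(l_K\le1).
\end{equation}

Let $x_K\in\pO$ be a point nearest to $K$, and let $X_K$ be the mean of $X$ over $\pO\cap B_{l_K}(x_K)$. We use the extension $\hat X=\sum_{l_K\le1}\phi_K\,(X_K,0)$, which satisfies $\Lip(\hat X)\le C\|X\|_\Lip$. Put $\Delta_K=\pO\cap B_{Cl_K}(x_K)$. If $l_K$ is small, then on $K$
\[
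|D\hat X|^2\le Cl_K^{-2n}\iint_{\Delta_K\times\Delta_K}|X(x)-X(y)|^2 .
\]
On the remaining cubes, $|D\hat X|\le C\|X\|_{L^2}$. For $x\ne y$, the sum of $l_K^{-n}$ over the cubes with $x,y\in\Delta_K$ is at most $C|x-y|^{-n}$. Together with \eqref{eq:whitney}, this gives
\[
\int|D\hat X|^2|\nabla U|^2dm\le C\|X\|_{H^{1/2}}^2 .
\]

Let $R=c/\|X\|_\Lip$, and let $\mathcal T(t)$ be the right-hand side of \eqref{eq:bulk} for complex $|t|\le R$. We have $|\mathsf B_t-t\mathsf B_0'|\le C|t|^2|D\hat X|^2$. By \eqref{eq:W}, we also have $\int|\nabla W_t|^2dm\le C|t|^2\int|D\hat X|^2|\nabla U|^2dm$. Therefore
\[
|\mathcal T(t)-\mathcal T(0)-t\mathcal T'(0)|\le C|t|^2\|X\|^2_{H^{1/2}}\qquad(|t|\le R).
\]
Cauchy's estimates give $|\mathcal T''(0)|\le C\|X\|^2_{H^{1/2}}$, and $|\mathcal T'''(t)|\le CR^{-1}\|X\|^2_{H^{1/2}}$ for $|t|\le R/2$. The first bound is the boundedness of the Hessian, and the second gives \eqref{eq:continuity}.

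\subsection{Necessity of the condition}
Assume now that $|\mathscr H_\Omega(X)|\le C\|X\|^2_{H^{1/2}}$. In a chart, take $|x_1'|\le r_0/2$, a small $r=r_k$, and $x_2'$ with $|x_2'-x_1'|=r$. Let $N=N(V_0;x_1',r)$ and $X_i=-\eta((x'-x_i')/r)\,e_n$. These two fields have supports at distance at least $r/2$. By Lemma~\ref{lem:nondeg} and scaling,
\begin{equation}\label{eq:bumps}
X_i\cdot\nu\ge0,\qquad\int_\pO\psi^2X_i\cdot\nu\dH\approx N^2r^{n-1},\qquad\|X_i\|^2_{H^{1/2}}\le Cr^{n-2}.
\end{equation}
Each $X_i$ enlarges $\Omega$. So $q_{X_i}\ge0$, and $q_{X_i}$ solves the same homogeneous problem as $U$ away from $\supp X_i$. Outside $\supp X_i$, the function $s\,\mathcal C_{X_i}$ is the weighted trace of $q_{X_i}$, and is thus nonnegative. Polarizing \eqref{eq:hessian} gives
\begin{equation}\label{eq:polar}
2sc_*\int_\pO\psi\,(X_2\cdot\nu)\,\mathcal C_{X_1}\dH\le\mathscr H_\Omega(X_1+X_2)-\mathscr H_\Omega(X_1)-\mathscr H_\Omega(X_2)\le Cr^{n-2}.
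\end{equation}

Let $B^*$ be the ball of radius $cr$ centred at $(x_1',b(x_1')+2r)$, with $c$ so small that $4B^*\subset\Omega$. Take $\chi\in C_c^\infty(B^*)$ with $0\le\chi\le1$ and $\chi=1$ on $\frac12B^*$. On $2B^*$ we have $u\approx Nr^s$. We also have $u_\chi\ge cr^{2s}$ there, by comparison with the problem in $4B^*$.

We compare the extension of $u_\chi$ with $U$, using Harnack chains in $\R^{n+1}_+$ and Lemma~\ref{lem:bhp}(b). This gives $\psi_\chi\ge cr^s\psi/N$ on $\supp X_1$. By \eqref{eq:qQ} and \eqref{eq:bumps}, $\int\chi\,q_{X_1}\ge cNr^{n-1+s}$. So $q_{X_1}\ge cu/r$ at some point of $B^*$.

The same comparison, applied to $q_{X_1}$ and $U$, now gives $\mathcal C_{X_1}\ge c\psi/r$ on $\supp X_2$. By \eqref{eq:bumps} and \eqref{eq:polar}, $N^2r^{n-2}\le Cr^{n-2}$. Thus $N$ is bounded independently of $x_1'$ and $k$, and Lemma~\ref{lem:bhp}(a) shows that $u\le Cd^s$. \qed

\section{The case of the ball}\label{sec:ball}

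By \cite{Get}, the torsion function of $B$ is
\[
u(y)=\frac{\Gamma(n/2)}{4^s\,\Gamma(1+s)\Gamma(n/2+s)}\,(1-|y|^2)^s .
\]
Hence $c_*\psi^2=\lambda_*$ and $\kappa=-s\psi/2$, while $H=n-1$. Let $\mathcal P$ be the harmonic extension to $B$ and $\Lambda=\partial_\nu\mathcal P$, so that $\Lambda h_\ell=\ell h_\ell$.

\begin{lemma}\label{lem:ball}
For every Lipschitz function $h$ on $\Sph$,
\[
\mathscr H_B(h\nu)=\lambda_*\sum_{\ell\ge0}\big(n-1-2s(\ell-1)\big)\|h_\ell\|_2^2 .
\]
\end{lemma}

\begin{proof}
The Green function of $B$ is, see \cite{BGR},
\[
\frac{\Gamma(n/2)}{4^s\pi^{n/2}\Gamma(s)^2}\,|x-y|^{2s-n}\int_0^{(1-|x|^2)(1-|y|^2)/|x-y|^2}\frac{w^{s-1}\,dw}{(1+w)^{n/2}} .
\]
Taking its weighted trace in $x$ and using \eqref{eq:large}, we find
\[
Q_f(y)=\frac{\Gamma(n/2)}{2^s\pi^{n/2}}\int_{\Sph}\frac{(1-|y|^2)^s}{|x-y|^n}f(x)\dH(x)=\Big(\frac{1-|y|^2}2\Big)^{s-1}\mathcal Pf(y).
\]
For smooth $f$ this gives $\mathcal D_Bf=\frac{1-s}2f-\Lambda f$. For smooth $h$, the formula now follows from \eqref{eq:smooth}. By Theorem~\ref{thm:continuity}, both sides are bounded quadratic forms in $H^{1/2}$, so it extends to Lipschitz $h$.
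\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
For $X=h\nu$, the deformed domain at time $t=1$ is $\Omega_h$. By \eqref{eq:hadamard}, \eqref{eq:continuity} and Taylor's formula,
\[
T(\Omega_h)=T(B)+\lambda_*\int_{\Sph}h+\tfrac12\mathscr H_B(h\nu)+O\big(\|h\|_\Lip\|h\|_{H^{1/2}_*}^2\big).
\]
The volume constraint $\int((1+h)^n-1)=0$ gives
\[
\int_{\Sph}h=-\frac{n-1}2\|h\|_2^2+O\big(\|h\|_\infty\|h\|_2^2\big),
\]
and in particular $\|h_0\|_2\le C\|h\|_2^2$. Together with Lemma~\ref{lem:ball}, this proves \eqref{eq:ball}.

The barycentre condition reads $\int(1+h)^{n+1}\nu=0$, and it gives $\|h_1\|_2\le C\|h\|_2^2$. Since $\ell-1\ge(\ell+1)/3$ for $\ell\ge2$, we obtain \eqref{eq:fuglede}.

For optimality, take $h=t\varphi+c(t)$, where $\varphi$ is a spherical harmonic of degree two and the constant $c(t)=O(t^2)$ restores the volume. As $h$ is even, the barycentre is the origin. By \eqref{eq:ball}, the ratio of $T(B)-T(\Omega_h)$ to $\|h\|^2_{H^{1/2}_*}$ tends to $s\lambda_*/3$ as $t\to0$.
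\end{proof}

\end{document}
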